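\documentclass{article}
\usepackage{pict2e}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Psave}{\Psi^{\mathrm{ave}}}
\newcommand{\Psworst}{\Psi^{\mathrm{worst}}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Stretch--Length Exponent is $3/4$:\\ A Short Proof for the Average Case and the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place cities in the plane at density one, and join them by roads so that no shortest route between cities exceeds $s$ times the straight-line distance. Aldous and Lando studied the least road length per unit area that achieves this, $\Psave(s)$ for random cities and $\Psworst(s)$ for the worst configuration. As $s\downarrow1$ they obtained a lower bound with exponent $3/8$, and upper bounds with exponents $3/4$ (average case) and $5/4$ (worst case). We replace their three arguments by one construction and one counting argument. The resulting bounds are stronger, and show that both functions have exact order $(s-1)^{-3/4}$.
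\end{abstract}

\section{Introduction}

A road network with nearly straight routes has to be long. This paper concerns how long, in the model of Aldous and Lando \cite{AL}. There are $n$ \emph{cities} $\bz_n=(z_1,\ldots,z_n)$ in a square $Q$ of area $n$. A \emph{network} is a finite connected union of line segments, called \emph{roads}, that contains the cities. Roads may be placed anywhere, and a route may change roads wherever they meet. The network has \emph{stretch} at most $s$ if every two cities $v,w$ are joined by a route of length at most $s\,d(v,w)$, where $d$ is Euclidean distance. Set
\[
\psi_n(\bz_n,s)=n^{-1}\inf\{\text{lengths of networks on $\bz_n$ with stretch}\le s\}.
\]
With $\bZ_n$ denoting $n$ independent uniform points of $Q$, the functions of interest are
\[
\Psworst(s)=\lim_n\sup_{\bz_n}\psi_n(\bz_n,s),\qquad
\Psave(s)=\lim_n\Ex\psi_n(\bZ_n,s).
\]
The limits exist \cite[section 2]{AL}, but our arguments do not use this, since they bound the $\limsup$ and the $\liminf$ directly. Clearly $\Psave\le\Psworst$.

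The main bounds of \cite{AL} are, as $s\downarrow1$,
\begin{align}
\Psworst(s)&=O\bigl((s-1)^{-5/4}\bigr),\label{old1}\\
\Psave(s)&\le\bigl(2^{-1/4}\pi^{3/2}+o(1)\bigr)(s-1)^{-3/4},\label{old2}\\
\Psave(s)&=\Omega\bigl((s-1)^{-3/8}\bigr).\label{old3}
\end{align}
These are Theorem 5.2, Corollary 6.5 and Proposition 7.1 in the arXiv version, whose numbering we use. That paper asks whether the two functions have a common scaling exponent. The following theorem contains all three bounds and answers the question.

\begin{Theorem}\label{main}
For $1<s<\infty$ put $\theta=\arccos(1/s)$. Then
\[
\frac{(1-e^{-1})^2}{42}\Bigl\lfloor\frac{\cot\theta}{4}\Bigr\rfloor\sqrt{\cot\theta}
\;\le\;\Psave(s)\;\le\;\Psworst(s)\;\le\;
\Bigl\lceil\frac{\pi}{2\theta}\Bigr\rceil\sqrt{\frac{8}{\sin\theta}} .
\]
In particular, because $\theta\sim\sqrt{2(s-1)}$ as $s\downarrow1$, each of the two functions satisfies
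\[
0.0014-o(1)\;\le\;(s-1)^{3/4}\,\Psi(s)\;\le\;2^{-1/4}\pi+o(1).
\]
\end{Theorem}

The paper has three further sections, and the two proofs can be read in either order.
\begin{itemize}
\item Section \ref{sec-upper} builds the network. It has about $\pi/2\theta$ families of parallel freeways, and one X-shaped pair of access roads for each city and family.
\item Section \ref{sec-lower} proves the lower bound. Two cities at opposite ends of a thin box force some nearly parallel road inside the box, and different boxes need different pieces of road.
\item Section \ref{sec-compare} compares the upper bound with the explicit formulas of \cite{AL} at fixed $s$.
\end{itemize}

\subsection{Earlier work}

In \cite{AL} each bound has its own argument. The proof of (\ref{old1}) is in Lando's thesis \cite{Lando}. The proof of (\ref{old2}) joins each city to its nearest neighbor in each of many cones, and obtains routes from a crossing argument in which the cone is rotated. The proof of (\ref{old3}) combines an intersection formula from stochastic geometry with a second moment calculation. We use none of these results.

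The idea of combining freeways with access roads is from \cite{Lando} and \cite[section 5]{AL}. The bound on the length of a path whose directions lie in a narrow interval is standard; see \cite[section 6]{AL} and \cite{BT}. What we add is the choice of access roads and the two-case routing rule that goes with it.

Write $\eps=s-1$. Bhore and T\'oth \cite{BT} construct networks of length $O(\eps^{-1})$ times that of the minimum spanning tree, using shallow-light trees and a decomposition into histograms. This gives $\Psworst=O(\eps^{-1})$, the best published worst-case order we know of. Like them, and like \cite{BKMTWW}, we work with $O(\eps^{-1/2})$ directions. Aldous's problem page \cite{OP} poses the existence of the exponent as open, and links to a note of Wang \cite{Wang} improving the explicit worst-case bounds. We have seen only the opening of that note, and claim no priority over its bounds.

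Our lower bound rests on an idea of Bhore and T\'oth \cite{BT}, who simplified an argument of Le and Solomon \cite{LS}. A short route stays in a thin region and is mostly parallel to it, so lengths can be added over regions that differ in position or in direction. They apply this to points on two opposite sides of a square. We apply it to random cities, at the scale $\eps^{-1/4}$ where such a region has area of order one. The same scale occurs in T\'oth's $\Omega(\eps^{-3/4})$ bound for the integer lattice \cite{Toth}, in the model where edges join cities and routes may turn only at cities. He also shows that the worst-case exponent in that model is $3/2$. By Theorem \ref{main}, allowing junctions halves it.

\section{An upper bound from freeways and X-shaped access roads}\label{sec-upper}

Throughout, $s>1$ is fixed and $\theta=\arccos(1/s)\in(0,\pi/2)$.

\begin{Proposition}\label{P-upper}
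For every $n$ and every configuration $\bz_n$ in $Q$,
\[
\psi_n(\bz_n,s)\le\Bigl\lceil\frac{\pi}{2\theta}\Bigr\rceil\sqrt{\frac{8}{\sin\theta}}+\frac{4}{\sqrt n}.
\]
\end{Proposition}

Let $k=\lceil\pi/2\theta\rceil\ge2$ and $\phi=\pi/k$, so that $\phi\le2\theta$ and $\phi\le\pi/2$. Fix a spacing $t>0$. For each $j=0,\ldots,k-1$ draw the following roads.
\begin{itemize}
\item \emph{Freeways}: a family of parallel lines at angle $j\phi$, spaced $t$ apart, with any offset. They cut the plane into strips.
\item \emph{Access roads}: for each city, take a strip of this family containing it, and draw the two segments through the city that cross the strip at angles $\pm\theta$ to the freeways. Each has length $t/\sin\theta$.
\end{itemize}

\begin{Lemma}\label{L-route}
Any two cities are joined along these roads by a route whose directions of travel lie in an interval of length $2\theta$.
\end{Lemma}

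\paragraph{Proof of Proposition \ref{P-upper}.}
Project a route given by the lemma onto the middle direction of its interval. Each segment advances by at least $\cos\theta=1/s$ times its length, and the total advance is at most the distance between the two cities. So the stretch is at most $s$.

Now delete all roads outside $Q$ and add the boundary of $Q$. The nearest-point map onto $Q$ is $1$-Lipschitz, fixes $Q$, and sends the exterior to the boundary. It therefore turns each old route into a new route that is no longer.

Averaged over its offset, a family of freeways has length $\mathrm{area}(Q)/t=n/t$ in $Q$. Choose each offset so that this length is at most $n/t$. The whole network then has length at most
\[
kn\Bigl(\frac1t+\frac{2t}{\sin\theta}\Bigr)+4\sqrt n ,
\]
and we take $t=\sqrt{(\sin\theta)/2}$. \qed

\begin{figure}[ht]
\centering
\setlength{\unitlength}{0.15in}
\begin{picture}(31,7)(0,-0.5)
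\put(0,2){\line(1,0){12}}
\put(0,4){\line(1,0){12}}
\multiput(15,0)(0,2){4}{\line(1,0){15}}
\put(20.5,0){\line(3,4){4.5}}
\put(16,1){\line(13,4){13}}
\put(1,2.5){\circle*{0.35}}
\put(11,3){\circle*{0.35}}
\put(16,1){\circle*{0.35}}
\put(29,5){\circle*{0.35}}
\put(19.25,2){\circle{0.3}}
\put(25.75,4){\circle{0.3}}
\put(0.1,2.5){$v$}
\put(11.4,2.8){$w$}
\put(15.1,0.8){$v$}
\put(29.4,4.8){$w$}
\put(19.1,1.2){$p$}
\put(25.4,4.4){$p'$}
\put(30.2,1.7){$H$}
\put(30.2,3.7){$H'$}
\put(23.4,5.1){$F$}
\linethickness{1.5pt}
\polyline(1,2.5)(4,4)(9,4)(11,3)
\polyline(16,1)(18,2)(22,2)(23.5,4)(27,4)(29,5)
\end{picture}
\caption{The routes in Case 1 (left) and Case 2 (right).}
\end{figure}

\paragraph{Proof of Lemma \ref{L-route}.}
Given cities $v\ne w$, take the family of freeways closest in direction to the segment $vw$. After a rotation and possibly a reflection, this family is horizontal and $w-v$ has angle $\omega$ with
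\[
0\le\omega\le\phi/2\le\theta .
\]
There is still a family of freeways at angle $\phi$.

\smallskip
\emph{Case 1: $vw$ meets no horizontal freeway.} Then $v$ and $w$ lie in the same horizontal strip. Since $0\le\omega\le\theta$, there is a path in the plane that rises from $v$ at angle $\theta$ and then descends to $w$ at angle $-\theta$ (the descent may have length zero). Inside the strip this path runs along access roads of $v$ and $w$. If it rises above the strip, replace that part by the freeway along the top of the strip. The directions used lie in $[-\theta,\theta]$.

\smallskip
\emph{Case 2: $vw$ meets a horizontal freeway.} If $\omega=0$ it lies on that freeway, so assume $\omega>0$. Let $H$ and $H'$ be the first and last horizontal freeways that it meets, at points $p$ and $p'$. Travel from $v$ up to $H$ on the access road at angle $\theta$ (staying put if $v\in H$). Since $\theta\ge\omega$, we arrive at $p$ or to its left, and continue rightward to $p$. Symmetrically, we can travel from $p'$ to $w$ at angle $0$ and then $\theta$.

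It remains to join $p$ to $p'$ when $H\ne H'$. Since $\omega\le\phi-\omega\le\pi/2$,
\[
d(p,p')\sin(\phi-\omega)\ge d(p,p')\sin\omega\ge t .
\]
The left side is the extent of $pp'$ perpendicular to the freeways at angle $\phi$, so one of these freeways, $F$, meets $pp'$. Since $\phi>\omega$, it meets $H$ at or to the right of $p$, and $H'$ at or to the left of $p'$. Travel along $H$, $F$ and $H'$. The whole route uses only the directions $0,\theta,\phi$, which lie in $[0,2\theta]$. \qed

\section{A lower bound from thin boxes: the average case}\label{sec-lower}

Put $\eta=\tan\theta$, so that $s^2=1+\eta^2$, and let
\[
m=\lfloor1/(4\eta)\rfloor,\qquad h=\eta^{-1/2}.
\]

\begin{Proposition}\label{P-lower}
$\displaystyle\liminf_n\Ex\psi_n(\bZ_n,s)\ge(1-e^{-1})^2\,mh/42$.
\end{Proposition}

We may assume $m\ge1$, that is, $\eta\le1/4$. A \emph{box} is a congruent copy of the open rectangle
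\[
0<x<3h,\qquad |y|<\tfrac72\eta h .
\]
Its two \emph{targets} are the parts where $|y|<\frac12\eta h$ and, respectively, $x<h$ or $x>2h$. Since $\eta h^2=1$, the box has area $21$ and each target has area $1$. Call a road \emph{aligned} with a box if it makes an angle less than $\pi/2m$ with the long axis of the box.

\begin{Lemma}\label{L-box}
If both targets of a box contain a city, then every network of stretch at most $s$ has aligned roads of total length at least $h/2$ inside the box.
\end{Lemma}

\paragraph{Proof of Proposition \ref{P-lower}.}
For each $j=0,\ldots,m-1$, tile the plane by boxes with long axis at angle $j\pi/m$, and keep the boxes contained in $Q$. As $n\to\infty$ there are $(1-o(1))\,mn/21$ of them in all. A road is aligned with at most one of the $m$ directions, and the boxes of one direction are disjoint. So the lengths supplied by the lemma add, and every network of stretch at most $s$ has length at least $h/2$ times the number of boxes with both targets occupied. Each box has this property with probability
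\[
1-2(1-1/n)^n+(1-2/n)^n\to(1-e^{-1})^2 .
\]
Take expectations and divide by $n$. \qed

\paragraph{Proof of Lemma \ref{L-box}.}
Use the coordinates of the box. Take cities $v=(x_v,y_v)$ and $w=(x_w,y_w)$ in the left and right targets, and put $a=x_w-x_v\in(h,3h)$. Since $|y_w-y_v|<\eta a$, we have $d(v,w)\le sa$. So a shortest route from $v$ to $w$, which uses no piece of road twice, has length $\ell\le s^2a$.

Let $V$ be the total vertical distance it travels, counting both ascent and descent. Reflect each of its segments to point rightward and upward, and lay them end to end. The triangle inequality gives $\ell^2\ge a^2+V^2$. Hence $V^2\le(s^4-1)a^2=(2+\eta^2)\eta^2a^2$, and so
\begin{equation}\label{V}
V\le2\eta a .
\end{equation}
This one inequality controls both the position and the direction of the route.

First, every point $(x,y)$ of the route satisfies
\[
2|y|\le|y-y_v|+|y-y_w|+|y_v|+|y_w|<V+\eta h<7\eta h .
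\]
So the part of the route with $x_v\le x\le x_w$ lies in the box, and this part has length at least $a$.

Second, a segment that is not aligned has vertical extent at least $\sin(\pi/2m)\ge1/m$ times its length. By (\ref{V}), such segments have total length at most $mV\le a/2$. This leaves aligned length at least $a/2>h/2$ inside the box. \qed

\medskip
Propositions \ref{P-upper} and \ref{P-lower} together prove Theorem \ref{main}.

\section{Comparison at fixed stretch}\label{sec-compare}

Write $U(s)$ for the upper bound in Theorem \ref{main}. The explicit form of (\ref{old1}) in \cite[Theorem 5.2]{AL} is that, for $1<s<2$,
\[
\Psworst(s)\le\Psi^*(s):=
\frac{2\lceil\pi/\theta\rceil\sqrt{\bigl(1+\lceil\frac1{s-1}\rceil\bigr)\tan\theta}}{\sin\theta}.
\]
The expression under the root is at least $2\sin\theta$. Hence
\[
\Psi^*(s)\ge\lceil\pi/\theta\rceil\sqrt{8/\sin\theta}\ge U(s),
\]
and we recover that theorem on its whole range. The constant in (\ref{old2}) is improved by a factor $\sqrt\pi$, and the bound now holds for every configuration.

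Other results of \cite{AL} are not reproved here. These include the $s\to\infty$ limits and the numerical bounds at particular values of $s$, some of which are better than ours. For instance their square-grid bound $\Psworst(2)\le4$ is smaller than $U(2)\approx6.08$, although $U(\sqrt2)\approx6.73$ is smaller than their $4\sqrt3$. We do not know whether $(s-1)^{3/4}\Psi(s)$ converges as $s\downarrow1$ for either function.

\begin{thebibliography}{9}

\bibitem{OP}
D.~Aldous.
\newblock The stretch-length tradeoff in spatial networks.
\newblock Open problem page,
\texttt{www.stat.berkeley.edu/\textasciitilde aldous/Research/OP/stretch.html}.

\bibitem{AL}
D.~Aldous and T.~Lando.
\newblock The stretch-length tradeoff in geometric networks: average case and worst case study.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 159(1):125--151, 2015. arXiv:1404.2653.

\bibitem{BKMTWW}
S.~Bhore, S.~Kisfaludi-Bak, L.~Milenkovi\'c, C.~D. T\'oth, K.~W\c{e}grzycki and S.~Wong.
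\newblock Euclidean noncrossing Steiner spanners of nearly optimal sparsity.
\newblock arXiv:2602.17801, 2026.

\bibitem{BT}
S.~Bhore and C.~D. T\'oth.
\newblock Euclidean Steiner spanners: light and sparse.
\newblock {\em SIAM J. Discrete Math.}, 36, 2022. arXiv:2206.09648.

\bibitem{Lando}
T.~Lando.
\newblock Efficient networks and enumerations on forests.
\newblock Master's thesis, U.C. Berkeley, 2008.

\bibitem{LS}
H.~Le and S.~Solomon.
\newblock Truly optimal Euclidean spanners.
\newblock In {\em Proc. 60th IEEE FOCS}, 2019. arXiv:1904.12042.

\bibitem{Toth}
C.~D. T\'oth.
\newblock Minimum weight Euclidean $(1+\varepsilon)$-spanners.
\newblock arXiv:2206.14911, 2022.

\bibitem{Wang}
H.~Wang.
\newblock Better bounds for the worst case of the stretch-length tradeoff in geometric networks.
\newblock Unpublished note,
\texttt{www.stat.berkeley.edu/\textasciitilde aldous/Papers/lando\_wang.pdf}.

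\end{thebibliography}

\end{document}
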